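\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSLZ}{\mathrm{PSL}_2(\mathbb{Z})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mn}{\mathcal{M}^{\mathrm{n}}}
\newcommand{\mo}{\mathcal{M}^{\mathrm{o}}}
\newcommand{\mt}{\mathcal{M}^{\mathrm{t}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[The decomposition of Maass forms on $\Gamma_0(9)$]
{A Short Proof of Str\"omberg's Decomposition Theorem for $\Gamma_0(9)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Str\"omberg proved that the space of Maass cusp forms on $\Gamma_0(9)$ is the
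orthogonal sum of the oldforms, the twists of newforms of levels $1$ and $3$,
and the lifts of newforms on the group $\Gamma^3$, and that the last summand is
non-zero for infinitely many eigenvalues. We give a short proof of the complete
theorem. The decomposition is read off from the action of $A_4$ on four points.
The last assertion follows from the discreteness of the cuspidal spectrum. The
proof uses no trace formula, Weyl law, Hecke theory or classification of
representations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The spectrum of $\Gamma_0(9)$}
Computations by Str\"omberg, and by Farmer and Lemurell, revealed repeated
eigenvalues in the new part of the Laplace spectrum of $\Gamma_0(9)$.
Str\"omberg \cite{Str} traced these eigenvalues to $\Gamma^3$, the normal
subgroup of index $3$ in the modular group. He then showed that every Maass cusp
form on $\Gamma_0(9)$ can be built from forms on $\PSLZ$, $\Gamma_0(3)$ and
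$\Gamma^3$. Our aim is to give an elementary proof of this result.

\subsection{Formulation and discussion of the main theorem}
Let $\M(\Gamma,R)$ be the space of Maass cusp forms on $\Gamma$ with eigenvalue
$\frac14+R^2$, and put $\M(N,R)=\M(\Gamma_0(N),R)$. We write $\mo$ and $\mn$ for
the old and new subspaces, $f_\chi$ for the twist of $f$ by
$\chi=\left(\frac{\cdot}{3}\right)$, and $f_{|V_3}(z)=f(3z)$. The definitions
are recalled in Section~\ref{sec:background}.

\begin{thm}[{Str\"omberg \cite[Thm.~1.1]{Str}}]\label{thm:main}
For every $R$ there is an orthogonal decomposition
\[
\M(9,R)=\mo(9,R)\oplus\M(1,R)_\chi\oplus\mn(3,R)_\chi
        \oplus\mn(\Gamma^3,R)_{|V_3}.
\]
The two middle summands add up to the full space of twists
$\mt(9,R)=\M(3,R)_\chi$. The last summand is non-zero for infinitely many
eigenvalues.\footnote{In the restatement in \cite[Sec.~4]{Str} the last summand
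is printed without the restriction to newforms. The restriction is present in
the introduction of \cite{Str}, and it is necessary, since $\M(1,R)_{|V_3}$
consists of oldforms.}
\end{thm}

The \emph{genuinely new} forms of \cite{Str} are by definition orthogonal to all
four summands, so the theorem has the following consequence.

\begin{cor}
The genuinely new subspace of $\M(9,R)$ is zero for every $R$.
\end{cor}

In \cite{Str} the twists are shown to be new by means of the multiplicity one
theorem, and the last assertion is deduced from Weyl's law. The main step, that
the summands span, is a term-by-term comparison of the Selberg trace formulas of
four groups, including their scattering determinants.

The closest precursor of our proof is the argument sketched in
\cite[Sec.~7.1]{Str}, where the idea is attributed to Mellit and Buzzard. It
obtains the corollary by conjugating $\Gamma_0(9)$ to $\Gamma(3)$, passing to
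adelic automorphic representations and their newforms, and going through the
five irreducible representations of $\mathrm{PGL}_2(\F_3)\simeq S_4$. Humphries
\cite{Hum} later extended the results of \cite{Str} on multiplicity to other
levels. His method rests on local representation theory and a Weyl law, and it
bypasses $\Gamma^3$.

We take from \cite{Str} the conjugation to $\Gamma(3)$, the idea of letting a
finite group act, and the expression of a twist through translations. The
simplification comes from working with four explicit functions in place of
irreducible representations. A form $g$ of level $3$ has translates
$g_\infty,g_0,g_1,g_{-1}$, which are permuted by $A_4$. The first two are old,
the difference of the other two is a multiple of $g_\chi$, and the lifts of
newforms on $\Gamma^3$ are exactly the forms orthogonal to all such translates.
Spanning and orthogonality then follow from two facts: $A_4$ is doubly
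transitive, and it is partitioned by its five Sylow subgroups. The only analytic
theorem we quote is Theorem~\ref{thm:spectral}, which holds for all co-finite
groups and does not assert that any cusp form exists.

Both of our devices are classical. The relation between averaging operators that
comes from a partition of a finite group was used for Riemann surfaces by Accola
\cite{Acc} and by Kani and Rosen \cite{KR}. Edixhoven \cite{Edi} used averaging
operators, together with a character table, to study the Jacobian of $X_0(p^2)$.
The existence proof rests on the fact, going back to Selberg, that a character
which is non-trivial at every cusp admits no continuous spectrum (see e.g.\
\cite{Ven}).

\subsection{Road map}
Section~\ref{sec:background} fixes the notation and sets up the action of $A_4$.
Section~\ref{sec:forms} treats first the newforms on $\Gamma^3$ and then the
twists. These results are combined in Section~\ref{sec:main}. The remarks in
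Section~\ref{sec:remarks} are not needed for the proof.

\section{Background material}\label{sec:background}

\subsection{Subgroups of level three}
The modular group acts on $X=\mathbb{P}^1(\F_3)=\{\infty,0,1,-1\}$ with kernel
$\Gamma(3)$. Its generators $S:z\mapsto-1/z$ and $T:z\mapsto z+1$ act as the
permutations $(0,\infty)(1,-1)$ and $(0,1,-1)$. Hence
\[
G:=\PSLZ/\Gamma(3)
\]
is the alternating group on $X$, and in particular it is doubly transitive. Let
$G_j$ be the stabilizer of $j\in X$, of order $3$, and let $K\subset G$ be the
Klein four-group.

The preimages of $G_\infty$ and $G_0$ in $\PSLZ$ are $\Gamma_0(3)$ and
$\Gamma^0(3)$. They consist of the matrices
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $3\mid c$ and
$3\mid b$, respectively. The group $\Gamma^3$ is the kernel of the character
$\nu$ of $\PSLZ$ given by $\nu(S)=1$ and $\nu(T)=\zeta:=e^{2\pi i/3}$. It is the
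preimage of $K$, because $S$ maps into $K$ and $T$ generates $G/K\simeq\Z/3\Z$.

Let $V_3$ be the map $z\mapsto3z$. From
$V_3\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)V_3^{-1}
=\left(\begin{smallmatrix}a&3b\\c/3&d\end{smallmatrix}\right)$ we get
\begin{equation}\label{eq:conj}
V_3\Gamma_0(3)V_3^{-1}=\Gamma^0(3),\qquad
V_3\Gamma_0(9)V_3^{-1}=\Gamma^0(3)\cap\Gamma_0(3)=\Gamma(3).
\end{equation}

\subsection{Maass waveforms and twists}
For a function $f$ on the upper half-plane $\H$ and a M\"obius map $A$ we write
$f_{|A}(z)=f(Az)$. For a co-finite group $\Gamma$, let $\mathcal{C}(\Gamma)$ be
the space of smooth, bounded, $\Gamma$-invariant functions whose constant term
vanishes at every cusp. Then $\M(\Gamma,R)$ is the eigenspace of
$-y^2(\partial_x^2+\partial_y^2)$ in $\mathcal{C}(\Gamma)$ with eigenvalue
$\frac14+R^2$. We omit $R$ when it is fixed. The Petersson inner product is
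normalized as
\[
\ip{f,g}=\frac{1}{\mathrm{vol}(\Gamma\backslash\H)}
\int_{\Gamma\backslash\H}f\,\overline{g}\,\frac{dx\,dy}{y^2}.
\]
It does not change if $\Gamma$ is replaced by a subgroup of finite index, or if
$f,g,\Gamma$ are replaced by $f_{|A},g_{|A},A^{-1}\Gamma A$.

\begin{thm}[{Discreteness of the cuspidal spectrum \cite[Ch.~4]{Iwa}}]
\label{thm:spectral}
The eigenspaces $\M(\Gamma,R)$ are finite-dimensional and mutually orthogonal,
and their sum is dense in $\mathcal{C}(\Gamma)$ in the $L^2$-norm.
\end{thm}

The spaces of oldforms are
\[
\mo(3)=\M(1)+\M(1)_{|V_3},\qquad
\mo(9)=\M(3)+\M(3)_{|V_3},\qquad
\mo(\Gamma^3)=\M(1).
\]
Note that $\mo(9)$ contains $g(9z)$ for $g\in\M(1)$. In each case the new space
$\mn$ is the orthogonal complement of $\mo$. The twist of $g\in\M(3)$ by $\chi$
is
\begin{equation}\label{eq:twistdef}
g_\chi(z)=\frac{g\left(z+\frac13\right)-g\left(z-\frac13\right)}{i\sqrt3}.
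\end{equation}
Since $\zeta^n-\zeta^{-n}=i\sqrt3\,\chi(n)$, this multiplies the $n$-th Fourier
coefficient of $g$ by $\chi(n)$.

\subsection{The action of $G$ on forms of level nine}
By \eqref{eq:conj}, each $f\in\M(9)$ can be written as $f(z)=F(3z)$ with a
unique $F\in\M(\Gamma(3))$. The rule
\[
(\gamma f)(z)=F\bigl(\gamma^{-1}(3z)\bigr)
\]
therefore defines a unitary action of $G$ on $\M(9)$, with
$(Tf)(z)=f(z-\frac13)$. A subgroup $H\subseteq G$ fixes $f$ if and only if $F$
is invariant under the preimage of $H$ in $\PSLZ$. Using \eqref{eq:conj} once
more for $G_0$, we obtain the fixed spaces
\begin{equation}\label{eq:fixed}
\begin{aligned}
\M(9)^{G_0}&=\M(3), &\qquad \M(9)^{K}&=\M(\Gamma^3)_{|V_3},\\
\M(9)^{G_\infty}&=\M(3)_{|V_3}, &\qquad \M(9)^{G}&=\M(1)_{|V_3}.
\end{aligned}
\end{equation}
The orthogonal projection onto $\M(9)^H$ is the average
$P_H=|H|^{-1}\sum_{\gamma\in H}\gamma$.

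\section{Maass cusp forms on $\Gamma^3$ and $\Gamma_0(9)$}\label{sec:forms}

We will describe the space
\[
\W=\sum_{j\in X}\M(9)^{G_j}
\]
and its orthogonal complement $\W^\perp$ in $\M(9)$, beginning with the latter.

\subsection{Newforms on $\Gamma^3$}

\begin{lemma}\label{lem:complement}
We have $\W^\perp=\mn(\Gamma^3)_{|V_3}$.
\end{lemma}

\begin{proof}
A form $f\in\M(9)$ lies in $\W^\perp$ if and only if $P_{G_j}f=0$ for all $j$.
By \eqref{eq:fixed}, it lies in $\mn(\Gamma^3)_{|V_3}$ if and only if $P_Kf=f$
and $P_Gf=0$.

The identity of $G$ belongs to all five subgroups $K,G_\infty,G_0,G_1,G_{-1}$,
and every other element belongs to exactly one of them. Hence
\begin{equation}\label{eq:partition}
4P_K+3\sum_{j\in X}P_{G_j}=4\,\Id+12P_G.
\end{equation}
If $f\in\W^\perp$, then $P_Gf=P_GP_{G_0}f=0$, and \eqref{eq:partition} gives
$P_Kf=f$. Conversely, suppose that $P_Kf=f$ and $P_Gf=0$. Since $G=G_jK$ and
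$G_j\cap K=\{1\}$, we get $P_{G_j}f=P_{G_j}P_Kf=P_Gf=0$ for all $j$.
\end{proof}

\begin{prop}\label{prop:infinite}
The space $\mn(\Gamma^3,R)$ is non-zero for infinitely many eigenvalues.
\end{prop}

\begin{proof}
Let $D$ be an open disc in the interior of the standard fundamental domain of
$\PSLZ$. Given $\varphi\in C_c^\infty(D)$, set
\[
f(\gamma z)=\nu(\gamma)\varphi(z)\qquad(\gamma\in\PSLZ,\ z\in D),
\]
and set $f=0$ outside the disjoint discs $\gamma D$. These functions $f$ form an
infinite-dimensional space. Each of them is smooth, bounded and
$\Gamma^3$-invariant, and satisfies $f(z+1)=\zeta f(z)$.

The cosets of $\Gamma^3$ in $\PSLZ$ are represented by $\Id,T,T^2$, so the only
cusp of $\Gamma^3$ is $\infty$, of width $3$. As
\[
\int_0^3f(x+iy)\,dx=(1+\zeta+\zeta^2)\int_0^1f(x+iy)\,dx=0,
\]
we have $f\in\mathcal{C}(\Gamma^3)$. Moreover, $f$ is orthogonal to every cusp
form $g$ of level $1$, because $\ip{f,g}=\ip{f_{|T},g_{|T}}=\zeta\ip{f,g}$. By
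Theorem~\ref{thm:spectral}, $f$ lies in the closure of
$\bigoplus_R\mn(\Gamma^3,R)$. This sum is therefore infinite-dimensional, while
each of its terms is finite-dimensional.
\end{proof}

\subsection{Oldforms and twists}
For $g\in\M(3)$ and $j\in X$, put $g_j=\gamma g$, where $\gamma\in G$ is any
element with $\gamma(0)=j$. This is well defined because $G_0$ fixes $g$, and we
have $\gamma g_j=g_{\gamma(j)}$ for all $\gamma\in G$. As $g$ runs through
$\M(3)$, the form $g_j$ runs through $\M(9)^{G_j}$. Thus $\W$ is spanned by all
the $g_j$, and by \eqref{eq:fixed} the space $\mo(9)$ is spanned by the $g_0$
and the $g_\infty$. Since $g_{\pm1}=T^{\pm1}g$, formula \eqref{eq:twistdef}
reads
\begin{equation}\label{eq:twist}
i\sqrt3\,g_\chi=g_{-1}-g_1.
\end{equation}
Finally, $G$ acts unitarily on $\M(9)$ and doubly transitively on $X$. So for
any $g,h\in\M(3)$ there is a number $b=b(g,h)$ such that
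\begin{equation}\label{eq:gram}
\ip{g_j,h_k}=
\begin{cases}
\ip{g,h},& j=k,\\
b,& j\ne k.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:W}
There is an orthogonal decomposition $\W=\mo(9)\oplus\mt(9)$.
\end{lemma}

\begin{proof}
Both spaces lie in $\W$, the second by \eqref{eq:twist}. They are orthogonal,
because $\ip{g_{-1}-g_1,h_k}=b-b=0$ for $k=0$ and $k=\infty$.

The form $g_0+g_1+g_{-1}$ is fixed by $G_\infty$, so it is old, and therefore
$g_{-1}+g_1$ is old. Since $g_{-1}-g_1$ is a twist, $\mo(9)+\mt(9)$ contains
$g_1$ and $g_{-1}$ as well as $g_0$ and $g_\infty$. Hence it equals $\W$.
\end{proof}

\begin{lemma}\label{lem:twists}
There is an orthogonal decomposition $\mt(9)=\M(1)_\chi\oplus\mn(3)_\chi$.
\end{lemma}

\begin{proof}
We have $\M(3)=\M(1)+\M(1)_{|V_3}+\mn(3)$. The forms in $\M(1)_{|V_3}$ have
period $\frac13$, so their twists vanish. Hence the two spaces span $\mt(9)$.

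Now let $g\in\M(1)$ and $h\in\mn(3)$, so that $\ip{g,h}=0$. The form
$\sum_{j\in X}g_j$ is fixed by $G$. By \eqref{eq:fixed} it lies in
$\M(1)_{|V_3}\subseteq\mo(3)$, so it too is orthogonal to $h=h_0$. By
\eqref{eq:gram} this says that $3b=0$. Thus all the products $\ip{g_j,h_k}$
vanish, and \eqref{eq:twist} gives $\ip{g_\chi,h_\chi}=0$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\M(9)$ is finite-dimensional, $\M(9)=\W\oplus\W^\perp$. By
Lemmas~\ref{lem:W} and~\ref{lem:twists} and by Lemma~\ref{lem:complement},
\[
\W=\mo(9)\oplus\M(1)_\chi\oplus\mn(3)_\chi
\quad\text{and}\quad
\W^\perp=\mn(\Gamma^3)_{|V_3},
\]
where the sums are orthogonal and the two spaces of twists add up to $\mt(9)$.
The map $f\mapsto f_{|V_3}$ is injective, so the last assertion of the theorem
is Proposition~\ref{prop:infinite}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

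Taking traces in \eqref{eq:partition} gives, for each $R$,
\[
\dim\M(9,R)+3\dim\M(1,R)-3\dim\M(3,R)-\dim\M(\Gamma^3,R)=0.
\]
These are the coefficients of the combination of trace formulas that is shown to
vanish in \cite[Sec.~5.1]{Str}. The cancellation found there thus reflects the
partition of $A_4$.

The proofs of the three lemmas make no use of the Laplacian. With the weight $k$
slash-action they prove the same decomposition for holomorphic cusp forms of any
even weight $k$. On the other hand, Proposition~\ref{prop:infinite} gives no
asymptotic count. For the proportion $\frac25$ in the separate result
\cite[Prop.~1.3]{Str} one still appeals to Weyl's law.

Finally, the definition of $\mt(9)$ in \cite[Sec.~4]{Str} admits twists by other
characters whenever they have level $9$, although only $\chi$ is used there.
This gives the same space. Indeed, let $\psi$ be primitive of conductor $q>1$,
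let $g\in\M(3)$, and suppose that $F=g_\psi$ is a non-zero element of $\M(9)$.
Assume that a prime $p\ne3$ divides $q$. Then the Fourier coefficients of $F$
vanish at all multiples of $p$. The Hecke operator
\[
f(z)\mapsto f(pz)+\sum_{m\bmod p}f\Bigl(\frac{z+m}{p}\Bigr)
\]
preserves $\M(9)$. It sends $F(z)$ to $F(pz)$, and it sends $F(p^rz)$ to
$F(p^{r+1}z)+pF(p^{r-1}z)$ for $r\ge1$. So all the functions $F(p^rz)$ lie in
the finite-dimensional space $\M(9)$. This is impossible, since their lowest
frequencies are distinct. Hence $q$ is a power of $3$. The twist $F$ transforms
under $\Gamma_0(q^2)\subseteq\Gamma_0(9)$ with the character $\psi^2$, by the
usual matrix computation \cite[Lemma~4.3.10]{Miy}. Therefore $\psi^2$ is
trivial, and $\psi=\chi$.

\end{document}
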